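# Existence of Homoclinic Holes in the Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the homoclinic holes of the complex Ginzburg-Landau equation exist for an explicit, unbounded range of coefficients, which includes those at which they were first computed. In this range every Eckhaus-stable plane wave carries such a hole, and the holes form a connected family. We also obtain an exact inequality between their velocity and their depth, and show that holes on the uniform background do not branch off the tanh hole of the real equation.

---

Chaos in extended systems is often organized by a few types of propagating local structures. A description in terms of these structures presupposes that they are true solutions of the equations of motion. This is hard to establish, since they usually live far from any integrable or variational limit.

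In this Letter we address this problem for the complex Ginzburg-Landau equation (CGLE) [1],

$$A_t=A+(1+ic_1)A_{xx}-(1-ic_3)|A|^2A .\tag{1}$$

Van Hecke [2] found that its intermittent states are built from holes that connect a plane wave to itself. He called them *homoclons*, and computed one with zero background wavenumber and velocity $v\approx0.916$ at $(c_1,c_3)=(0.6,1.4)$. Later numerical work related them to hole-defect chaos and to modulated amplitude waves [3]. It was also reported that they deform smoothly into the solution $\tanh(x/\sqrt2)$ as $c_1,c_3\to0$ [4].

Analytical results are much more limited. Counting arguments [2,5] predict a one-parameter family but do not produce it. The Nozaki-Bekki holes [6] are explicit, but connect different waves, and the classification of all meromorphic traveling waves does not contain the homoclon [7]. Rigorous constructions of holes are perturbative or start from the Nozaki-Bekki family [8], and the recent homoclinic pulses of Ref. [9] belong to a reduced equation for the real case. We know of no existence proof, with or without a computer, in the regime of Ref. [2].

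By complex conjugation we may take $c_1+c_3>0$. We define

$$c=\frac{1-c_1c_3}{c_1+c_3},\qquad \Gamma=c+c_1=\frac{1+c_1^2}{c_1+c_3},\qquad k_E^2=\frac{1-c_1c_3}{3-c_1c_3+2c_3^2}.$$

The plane wave of wavenumber $k$ is Eckhaus stable for $|k|<k_E$. A homoclon is a solution $A=e^{-i\omega t}\hat A(x-vt)$, other than a plane wave, with $|\hat A|^2\to1-k^2>0$ and $\hat A'/\hat A\to ik$ at both ends. We write its velocity as

$$v=(c_1+c_3)(k+k_*).$$

In the moving frame the *companion* wave $k_*$ has the same frequency as the background, $\omega=-c_3-(c_1+c_3)kk_*$. We will prove three statements.

**(A)** *Suppose that*

$$c>0,\qquad c_1\le10c,\qquad 3c_1+7c\le 12/5 .\tag{2}$$

*Then for every $0\le k<k_E$ there is a homoclon with*

$$k<k_*<\big[\Gamma/(\sqrt2+c_1/2)\big]^{1/2}.\tag{3}$$

*It has no zeros, and it has a single core: $|A|^2<1-k_*^2$ on exactly one interval. For each $k'<k_E$, the pairs $(k,v)$ of such homoclons contain a connected set on which $k$ takes all values in $[0,k']$.*

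**(B)** *If $c_1c_3\le1$, every homoclon has $|A|^2<1-k_*^2$ somewhere.*

**(C)** *There is an $\varepsilon>0$ such that, for $|c_1|,|c_3|,|v|<\varepsilon$ and $c_1+c_3\neq0$, no homoclon with $k=0$ has $|\hat A(y)|^2$ uniformly within $\varepsilon$ of $\tanh^2(y/\sqrt2)$.*

Reflection extends (A) to $-k_E<k\le0$. The region (2) contains $c_3\ge35/12$ at $c_1=0$, and $1.82\le c_3\le3$ at $c_1=0.3$. The point $(0.6,1.4)$, where $c=0.08$, lies in its interior. There (3) gives $0<v<1.26$ for $k=0$, in agreement with Ref. [2].

As a first step we simplify the ordinary differential equations (ODE's) for the profile. Put $\rho^2=1-k_*^2$, $\ell=\rho/\sqrt\Gamma$, $\xi=\ell(x-vt)$ and

$$\delta=\frac{k+k_*}{\Gamma\ell},\qquad Q=\frac{k_*}{\ell}-\frac{c_1\delta}{2}=n\delta,\qquad n=\frac{\Gamma k_*}{k+k_*}-\frac{c_1}{2}.$$

The substitution $A=\rho\, e^{-i\omega t+ic_1\delta\xi/2}V(\xi)$ turns (1) into

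$$V''+\delta V'+\big[Q^2-i\delta Q-(c-i)r\big]V=0,\qquad r=|V|^2-1 .\tag{4}$$

With $a=|V|$, $R=a^2$, $P=aa'$, $q=(\arg V)'$ and $J=Rq$, this reads

$$a''+\delta a'=F:=a(q^2-Q^2+cr),\qquad J'=w:=R\,[\delta(Q-q)-r].\tag{5}$$

There are two plane-wave fixed points. The companion is at $(R,q)=(1,Q)$, and the background is at

$$R_1=1+r_1,\qquad r_1=\delta(2Q-c\delta),\qquad q_1=c\delta-Q .$$

At either point the eigenvalues are the roots of

$$\chi(s)=s(s+\delta)^2+4q^2s-2cR(s+\delta)+4qR .\tag{6}$$

Their sum is $-2\delta$, and $r$ varies along every eigenvector. For $k_*>k\ge0$ the background has $\chi(0)<0$, hence one positive root and two with negative real part. We denote by $\gamma$ the branch of its unstable manifold on which $R$ starts to decrease.

Our strategy is to follow $\gamma$ as $k_*$ increases. Shooting of this kind, combined with Lyapunov functions, was used for the homoclinic orbit of the Lorenz equations [10]. Here it rests on a few exact identities.

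Let $g=R_1-R$ and $Y=V'-iq_1V$. From (5),

$$\big(|Y|^2-\tfrac c2g^2\big)'=-2\delta|Y|^2+2gR(q-q_1),\qquad P'=|Y|^2-\delta P+2q_1R(q-q_1)-cgR .$$

Using $Q+q_1=c\delta$ and $2Q\delta-g=c\delta^2+r$, we obtain

$$\Lambda:=Q\big(|Y|^2-\tfrac c2g^2\big)+gP-\tfrac\delta4g^2,\qquad \Lambda'=-r|Y|^2-2P^2-c\,|\delta Y-igV|^2 .\tag{7}$$

For $c\ge0$, $\Lambda$ is therefore a Lyapunov function on the whole half-space $r\ge0$.

This already proves (B). Equations (4), (5) and (7) hold for all $k$ and $k_*$, with any $\rho>0$, if $r$ is read as $R-(1-k_*^2)/\rho^2$. On a homoclon $\Lambda$ vanishes at both ends, so $r\ge0$ everywhere would force $P\equiv0$. Then $J'=-\delta(J-R_1q_1)$, and the limits at both ends make $J$ constant. The solution would be a plane wave.

For (A) we also need the quantities $K=a'^2+R(q-Q)^2$, $D=R(q-Q)$ and $j=J-Q$, which vanish at the companion. They obey

$$K'=-2\delta K+2r(cP-D),\qquad (e^{\delta\xi}j)'=-e^{\delta\xi}r(R-\delta Q),\tag{8}$$

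$$P'=K-\delta P+2QD+crR,\qquad D'=-\delta D-rR-2QP .$$

The last two equations give

$$\Psi:=P+2nD+\tfrac\delta2(1+4n^2)r,\qquad \Psi'=K-(2n-c)rR .\tag{9}$$

Finally, since $[a'+\delta(a-1)]'=F$,

$$\Theta:=[a'+\delta(a-1)]^2+r(Q^2-Rq^2)-\tfrac c2r^2,\qquad \Theta'=2\delta(a-1)F+2rJ\,[r+\delta(q-Q)].\tag{10}$$

We now assume (2), fix $0\le k<k_E$, and choose the shooting interval. The quantity

$$\delta^2(\sqrt2-n)=\frac{k+k_*}{1-k_*^2}\left[\frac{\sqrt2+c_1/2}{\Gamma}(k+k_*)-k_*\right]$$

increases with $k_*$ and diverges as $k_*\to1$. At $k_*=k$ it is less than 1. Indeed, $Q=c\delta/2$ there, and $k<k_E$ is equivalent to

$$\delta^2(1+c^2)<2c .\tag{11}$$

Hence $\delta^2(\sqrt2-n)=1$ at a unique $k_*=k_1(k)$, which is continuous in $k$.

For $k<k_*\le k_1$ we have $c/2<n\le c+c_1/2$, so (2) implies

$$0<\delta<1,\qquad c/2<n\le6c,\qquad n\le2/5-c/6,\qquad c<3/5 .\tag{12}$$

Let $m=\max_{0\le a\le1}a(1-a^2)=2/(3\sqrt3)$ and $\alpha=0.308$. It follows from (12) that

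$$3cn<4/5,\qquad Q^2+cm<m,\qquad 2nm\sqrt{1+c^2}\le\alpha .\tag{13}$$

We say that $\gamma$ *escapes* if $r$ has exactly two zeros up to a point where $R>R_1$ and $\Lambda<0$. Since $\Lambda\ge0$ at $R=R_1$, Eq. (7) keeps $R>R_1$ from that point on. Steps (i)–(iv) below show that the property of escaping can only be lost through a homoclon. Steps (v) and (vi) show that it is lost.

**(i)** *If $r\ge0$ from some point on, and $R>R_1$ and $\Lambda<0$ never hold together there, then $\gamma$ converges to one of the two waves.*

If $\Lambda$ becomes negative, $R<R_1$ afterwards. Otherwise $\Lambda\ge0$, and the three terms of $\Lambda'$ are integrable. In that case $g^2\le\text{const}\,(|Y|^2+P^2)$, so $g^2$ is integrable over the set where $r\ge1$. Since $(g^2)'=-4gP$, $R$ is again bounded.

The damping in (5) then bounds $J$ and $a'$. By LaSalle's principle $\gamma$ tends to the set where $P=w=0$ identically, that is, to a fixed point. This step uses only $\delta>0$, $c>0$ and $Q\ge0$.

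**(ii)** *Let $r>0$ on $(\xi_-,\xi_+)$ and $r(\xi_+)=0$, where either $\xi_-=-\infty$ or $r(\xi_-)=0$. Then $-\delta/5\le a'<0$ and $q>-Q$ at $\xi_+$. If $\xi_-=-\infty$, also $q<Q$ there.*

The rate $\zeta=-a'/a$ obeys

$$\zeta'=\zeta^2-\delta\zeta+Q^2-q^2-cr .\tag{14}$$

It starts at a value $\le0$, and $\zeta'<0$ at $\zeta=\delta/5$ because $n<2/5$. Hence $\zeta\le\delta/5$ on the whole interval.

Suppose that $u:=-q-Q\ge0$ at $\xi_+$. In the backward variable $\tau=\xi_+-\xi$, with $b=-a'$ and $r_0=8\delta Q/5$,

$$u_\tau\ge(\delta-2\zeta)u+r_0-r,\qquad b_\tau=\delta b+F,\qquad r_\tau=2ab .$$

For small $\tau>0$ both $u$ and $b$ are positive. As long as $u\ge0$ we have $F>0$, so $r_\tau$ increases. With the decreasing factor $E=\exp[-\int(\delta-2\zeta)\,d\tau]$,

$$Eu\ge\int_0^r(r_0-r)\,\frac{E}{r_\tau}\,dr .$$

The weight $E/r_\tau$ decreases, so the integral is positive for $0<r<2r_0$. Thus $q^2\ge Q^2$ up to $r=2r_0$. From $d(b^2)/dr\ge q^2-Q^2+cr$ we get

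$$b^2\ge \tfrac c2r^2-Q^2\max(r-2r_0,0).$$

The right side is positive for all $r>0$, because $Q^2<4cr_0$ is the inequality $n<32c/5$. So $r$ keeps increasing backward, at a rate bounded away from zero. This contradicts both possibilities for $\xi_-$, and therefore $q(\xi_+)>-Q$.

If $\xi_-=-\infty$, Eq. (8) gives $j(\xi_+)<0$, that is, $q<Q$.

Finally, suppose $a'(\xi_+)=0$. Then $F\ge0$ there, so $q\ge Q$ and $\xi_-$ is finite. By (8), $j>0$ on the interval, and so $q\ge Q/R$. The first term of $\Theta'$ in (10) is then at least $-2\delta Q^2r^2$, and the second is at least $2Qr^2(1-\delta Q)$. Hence

$$\Theta'\ge2Qr^2(1-2\delta Q)>0 .\tag{15}$$

This is impossible, since $\Theta(\xi_-)=a'(\xi_-)^2\ge0=\Theta(\xi_+)$.

**(iii)** *After the first zero $\xi_1$ of $r$, the orbit either reaches a second, simple zero $\xi_2$, or converges to the companion. In both cases $V\neq0$ on the way.*

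Write $X=-r=1-R$. At $\xi_1$ we have $|q|<Q$. In the core, $F<0$ and $a$ keeps falling for as long as $|q|<Q$.

We first show that $J$ becomes positive. Suppose $q(\xi_1)<0$, and consider the stretch on which $-Q<q<0$ and $X<2/3$. There $X'=2R\zeta\ge X\zeta$. On the curve $\zeta=\delta/5+X/(3Q)$, Eq. (14) gives

$$\Big(\zeta-\frac X{3Q}\Big)'\le\Big(n^2-\frac4{25}\Big)\delta^2+\Big(3cn-\frac45\Big)\frac{\delta X}{3Q}<0 ,$$

so $\zeta$ stays below this curve. Consequently

$$\frac{dJ}{dX}=\frac{X+\delta(Q-q)}{2\zeta}\ge\frac{3Q}2,\qquad J>-Q+\frac{3Q}2X .$$

Neither $q=-Q$ nor $X=2/3$ can thus be reached before $J=0$. Since $J'\ge\delta Q/3$, $J$ reaches zero in finite time. In the rest of the core $J'=-\delta J+R(X+\delta Q)$ keeps $J>0$, and so $V\ne0$.

Next we bound the slope. Until $q$ first equals $Q$, at $\xi_Q$ say, we have $(-a')'\le-\delta(-a')+Q^2+cm$. Hence $\delta|a'|<m$ by (13) and (ii). At $\xi_Q$ we have $K=a'^2$, and (8) gives $(\sqrt K)'\le-\delta\sqrt K+m\sqrt{1+c^2}$. For the remainder of the core, therefore,

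$$|a'|\le m\sqrt{1+c^2}/\delta\le\alpha/(2Q).\tag{16}$$

Now suppose that $r$ returns to zero at $\xi_2$ with $a'=0$. Then $F\le0$ and $J>0$ there, and $\gamma$ is not at the fixed point, so $0<q<Q$. Let $(\xi_s,\xi_2)$ be the maximal interval on which $q<Q$. Then $\xi_s\ge\xi_Q$ and $q(\xi_s)=Q$. On this interval $F<0$, so $e^{\delta\xi}a'$ decreases to zero and $a'>0$. Both terms of $\Theta'$ are positive, so $\Theta(\xi_s)<0$. Together with $q'(\xi_s)\le0$, this gives

$$\frac{aX}{2Q}\le a'<X\left[\frac\delta{1+a}+\sqrt{Q^2+c/2}\right]\qquad\text{at }\xi_s .\tag{17}$$

If $a_s=a(\xi_s)$ were at least $0.775$, Eqs. (12) and (17) would give

$$a_s<2\Big(\frac25-\frac c6\Big)\Big(0.5634+\frac25+\frac{11c}{24}\Big)<0.775 ,$$

where the last inequality holds for all $c$. Hence $a_s<0.775$. By (16) and (17) we also have $a_s(1-a_s^2)\le\alpha$. But $a(1-a^2)>\alpha$ on $[0.36,0.775]$, so $a_s<0.36$.

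On $(\xi_s,\xi_2)$, Eq. (16) implies

$$\frac{dD}{da}\ge\frac{RX}{a'}-2Qa\ge\frac{2Q}\alpha\,\frac{dG}{da},\qquad G=a^2\Big(\frac a3-\frac{a^3}5-\frac\alpha2\Big).$$

Since $G(a_s)<0<G(3/4)$ and $D(\xi_s)=0$, we find $D>0$ at $a=3/4$. This contradicts $q<Q$. The second zero is therefore simple.

If there is no second zero, $V$ and $V'$ are bounded and $\Psi$ increases by (9). LaSalle's principle leaves two possible limits, the companion and $V=V'=0$. At the latter, the exponents of (4) solve

$$z^2+\delta z+Q^2+c-i(1+\delta Q)=0 .$$

Because $(1+\delta Q)^2>\delta^2(Q^2+c)$, one root has $\mathrm{Re}\,z>0$ and the other has $\mathrm{Re}\,z<-\delta$. Convergence to this point would force $e^{\delta\xi}J\to0$, whereas $e^{\delta\xi}J$ is positive and increasing. So the limit is the companion.

**(iv)** *If $\gamma$ converges to the companion and $r$ has at most two zeros, then all eigenvalues of the companion have negative real part.*

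At the companion $\chi(0)>0$. If the claim fails, two roots have nonnegative real part and the third is $-\nu\le-2\delta$. When the two are purely imaginary, an orbit that converges along the center manifold circles the fixed point, and $r$ has infinitely many zeros. So $\gamma$ lies on the one-dimensional stable manifold, and $e^{\delta\xi}j$, $e^{\delta\xi}a'$ and $\Theta$ tend to zero.

If $\gamma$ arrives with $r>0$, the last two paragraphs of (ii) apply with $\xi_+=\infty$ and give a contradiction.

If it arrives with $r<0$, then $q-Q\sim r(1-\nu Q)/(\nu-\delta)$. The equation $\chi(-\nu)=0$ reads

$$(\nu-\delta)[\nu(\nu-\delta)-2c]=4Q(1-\nu Q).$$

This forces $\nu Q<1$, since otherwise $\nu>5/2$ and the left side is positive. So $q<Q$ for large $\xi$, and the argument leading to and following (17) applies with $\xi_2=\infty$. It again gives a contradiction.

**(v)** *For $k_*$ slightly above $k$, $\gamma$ escapes.*

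At $k_*=k$ the two waves coincide, with $R_1=1$ and $Q=c\delta/2$. For $k=0$ this means $\delta=Q=0$. Here $\chi(s)=s[(s+\delta)^2+c^2\delta^2-2c]$, which has exactly one positive root by (11). The corresponding strong unstable manifold defines $\gamma$ continuously down to $k_*=k$.

We may use (9) with $n=c/2$. Then $\Psi'=K$, so $\Psi$ is positive and increasing along $\gamma$. While $r<0$ we have $\Psi\le\sqrt{(1+c^2)K}$, and hence $\Psi'\ge\Psi^2/(1+c^2)$. Solutions of (4) cannot blow up while $R$ is bounded, so $r$ must return to zero. If $a'=0$ there, $\Psi>0$ gives $q>Q$ and $a''>0$, which is impossible on arrival from below. So this zero is simple.

For $\delta=0$, $\Lambda=-rP$ is negative immediately afterwards.

For $\delta>0$, suppose that $r$ vanishes again. At the maximum of $r$ in between, $q^2\le Q^2-cr\le Q^2(1-2r)$, because $c\ge2Q^2$. Hence $J^2\le Q^2(1+r)^2(1-2r)\le Q^2$. By (8), $j<0$ at the next zero. There $\Psi=P+cj<0$, a contradiction. So $r$ stays positive. As $\Psi$ forbids convergence to the fixed point, (i) shows that $\Lambda$ becomes negative.

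Now raise $k_*$ slightly. Then $r_1>0$, and $r$ falls monotonically through zero on the local unstable manifold. The remaining finite piece of the orbit changes continuously, so $\gamma$ escapes.

**(vi)** *At $k_*=k_1$, $\gamma$ neither escapes nor is homoclinic.*

Let $\beta=2/[3(1+\delta Q)]$ and $\sigma=\beta R$, and define

$$H=\delta^2a'^2+\frac{1-\sigma}R\,w^2-\int_{r_1}^r y(y-r_1)\,dy .$$

From (5),

$$w'=-\delta w+2(1+\delta Q-2R)P,\qquad \delta^2\frac Fa=r(r-r_1)+\frac wR\Big(2r-2\delta Q+\frac wR\Big).$$

These give

$$H'=-\frac2R\Big[\delta^3P^2+\frac23R(5-6\sigma)Pw+\delta(1-\sigma)w^2\Big].$$

The condition $\delta^2(\sqrt2-n)=1$ means $\beta^2\delta^4=2/9$. The quadratic form in brackets is then nonnegative precisely when

$$2(1-\sigma)-\sigma^2(5-6\sigma)^2=(1-2\sigma)^2(2+6\sigma-9\sigma^2)\ge0 .$$

For $R\le R_1\le1+2\delta Q$ we have $\sigma\le6/7$. The inequality therefore holds, strictly unless $\sigma=1/2$. Thus $H$ starts from zero, becomes negative, and decreases while $R<R_1$. But $H\ge0$ at $R=R_1$, so $\gamma$ can neither reach this level again nor converge to the background.

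We can now complete the proof of (A). Consider the curvilinear rectangle $0\le k\le k'$, $k\le k_*\le k_1(k)$. Let $O$ consist of its lower edge together with the points at which $\gamma$ escapes. By (ii) and (iii) the two zeros of an escaping orbit are simple. Together with (v), this shows that $O$ is open in the rectangle.

Take a boundary point of $O$. Its orbit does not escape, but arbitrarily close orbits do. This has three consequences:

- It has no third zero of $r$. That zero would be simple by (ii), and would persist for the nearby orbits.
- It does not converge to the companion. By (iv) the companion would be attracting, and the nearby orbits would converge to it as well.
- It has a first zero. Otherwise $\Lambda<0$ and $R<R_1$ throughout, and (i) would give convergence to the companion.

By (iii) it then has a second zero, after which $r>0$. By (i) it converges to the background. *Every boundary point of $O$ is therefore a homoclon*, with a single core and without zeros.

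By (vi) the upper edge meets neither $O$ nor its boundary. So every vertical segment of the rectangle contains a homoclon with $k<k_*<k_1$. The bound (3) follows from $\delta^2(\sqrt2-n)<1$, $n\le c+c_1/2$ and $k\ge0$. A closed subset of a rectangle that separates the lower from the upper edge contains a connected set joining the two sides [11]. This gives the connected family.

It is natural to ask whether these holes could have been reached by perturbing the real equation. Statement (C) says that for $k=0$ the tanh hole offers no such route, contrary to the continuation reported in Ref. [4]. The setting is that of Doelman [8], who related the Nozaki-Bekki family to a degenerate homoclinic bifurcation. For $k=0$,

$$\hat A''+\mu\hat A'+\lambda(1-|\hat A|^2)\hat A=0,\qquad \mu=\frac v{1+ic_1},\quad\lambda=\frac{1-ic_3}{1+ic_1}.\tag{18}$$

If $v=0$, then $\mathrm{Im}(\lambda^*\hat A^*\hat A')$ has derivative $|\hat A'|^2\,\mathrm{Im}\lambda^*$, and there is no homoclon. By reflection we may take $v>0$. A homoclon must then leave the background along its one-dimensional unstable manifold.

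At $c_1=c_3=v=0$ the background has, modulo the phase, the eigenvalues $\pm\sqrt2$ and $0$, and the tanh hole is a loop. For small parameters there is a two-dimensional local center-stable manifold, $C^1$ in the parameters, which contains every forward orbit that stays in a fixed neighborhood [12]. Let $S(v,c_1,c_3)$ be the signed distance of $\gamma$ from this manifold after one passage along the loop. For $c_1=c_3=0$ the orbit is real, and

$$[\hat A'^2-(1-\hat A^2)^2/2]'=-2v\hat A'^2 .$$

So $\partial_vS$ at the origin is a nonzero multiple of $\int\hat A'^2dy$. Hence $S=0$ has exactly one small solution $v$ for each small $(c_1,c_3)$.

If (C) failed, there would be a sequence of homoclons with $c_1,c_3,v\to0$ and $|\hat A|^2\to\tanh^2(y/\sqrt2)$ uniformly. Equation (18) bounds their derivatives, and every limit of translates is the tanh hole or a constant. Their tails therefore eventually lie in the neighborhood above, and $S=0$.

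The same conclusion holds for the Nozaki-Bekki holes [6] with zero wavenumber on the left. Writing $\lambda=(2-d^2-3id)/C$ with $d$ real and $C>0$, they are

$$\hat A=\frac{1+Be^{sy}}{(1+e^{sy})^{1-id}},\qquad B=1-\frac{2(1-id)s}{s+\mu},$$

where $s>0$ and $v$ are fixed by

$$\mathrm{Re}\,\mu=\frac{3d^2s}{2-d^2+3dc_1},\qquad C|s+\mu|^2=4(1+d^2).$$

As $c_1,c_3\to0$ we have $d\to0$, $s\to\sqrt2$, $v\to0$ and $B\to-1$, so these holes also have $S=0$. By uniqueness they would coincide with the homoclons. But they end on a different wave, of intensity $|B|^2=1-Cs\,\mathrm{Re}\,\mu/3<1$. This proves (C).

In conclusion, the holes that organize spatiotemporal intermittency are exact solutions of the CGLE throughout the region (2), on every Eckhaus-stable background. Their depth limits their speed whenever $c_1c_3\le1$, and for $k=0$ they do not bifurcate from the tanh hole. The region (2) reflects our estimates and is not claimed to be sharp; it omits, for instance, the points $(0,1.4)$ and $(0,1.8)$ also simulated in Ref. [2]. We have not proved that the single-core homoclon is unique, or that it has the single unstable mode observed there.

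---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993); I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] M. van Hecke, Phys. Rev. Lett. **80**, 1896 (1998); arXiv:chao-dyn/9707010.

[3] M. van Hecke and M. Howard, Phys. Rev. Lett. **86**, 2018 (2001); L. Brusch, A. Torcini, M. van Hecke, M. G. Zimmermann and M. Bär, Physica D **160**, 127 (2001).

[4] M. van Hecke, Physica D **174**, 134 (2003); arXiv:cond-mat/0110068, Sec. 2.2.2.

[5] W. van Saarloos and P. C. Hohenberg, Physica D **56**, 303 (1992).

[6] N. Bekki and K. Nozaki, Phys. Lett. A **110**, 133 (1985).

[7] R. Conte, M. Musette, T. W. Ng and C. Wu, *All meromorphic traveling waves of cubic and quintic complex Ginzburg-Landau equations*, arXiv:2307.04220.

[8] A. Doelman, J. Nonlinear Sci. **3**, 225 (1993); Physica D **97**, 398 (1996); M. Bazhenov, T. Bohr, K. Gorshkov and M. Rabinovich, Phys. Lett. A **217**, 104 (1996); T. Kapitula and J. Rubin, Nonlinearity **13**, 77 (2000).

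[9] Y. Lin, A. van Kan and E. Knobloch, arXiv:2604.12847.

[10] S. P. Hastings and W. C. Troy, Bull. Amer. Math. Soc. **27**, 298 (1992); X. Chen, SIAM J. Math. Anal. **27**, 1057 (1996); G. A. Leonov, Phys. Lett. A **376**, 3045 (2012).

[11] M. H. A. Newman, *Elements of the Topology of Plane Sets of Points* (Cambridge University Press, 1951).

[12] A. Vanderbauwhede, Dynamics Reported **2**, 89 (1989).
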